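\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\area}{area}

\title{Inscribable graphs and projective rigidity of ovaloids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An ovaloid is a smooth closed convex surface of positive curvature. A graph is inscribable in an ovaloid if it is the skeleton of a convex polyhedron with all vertices on that surface. For the sphere, Rivin determined these graphs in answer to a question of Steiner.

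By combining Rivin's theorem with a discrete conformal mapping argument, we prove that the inscribable graphs determine the surface: two ovaloids have the same inscribable graphs if and only if they are projectively equivalent. A single inclusion suffices, unless the ovaloid with the smaller family is an ellipsoid.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}\label{In}

A convex polyhedron is inscribed in a surface $S\subset\mathbb R^3$ if all its vertices lie on $S$. A graph is \emph{$S$-inscribable} if it is isomorphic to the skeleton of such a polyhedron. In 1832 Steiner \cite{Steiner} asked which graphs are inscribable in the sphere $\mathbb S^2$. Steinitz \cite{Steinitz} showed that some polyhedral graphs are not, and the full answer came from hyperbolic geometry \cite{HRS,Rivin}. Call a set of edges a \emph{prismatic circuit} if its dual edges form a cycle which is not the boundary of a face of the dual graph.

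\begin{theorem}[Rivin]\label{Rivin}
Let $w$ be a function on the edges of a polyhedral graph $G$. There is a polyhedron inscribed in $\mathbb S^2$ with skeleton $G$ and hyperbolic exterior dihedral angles $\pi w$ if and only if:
\begin{itemize}
\item[$(W1)$] $0<w<1$;
\item[$(W2)$] the sum of $w$ over the edges at each vertex is $2$;
\item[$(W3)$] the sum of $w$ over each prismatic circuit exceeds $2$.
\end{itemize}
\end{theorem}

Danciger, Maloni and Schlenker \cite{DMS} obtained the corresponding result for the hyperboloid and the cylinder. Beyond quadrics, the known results mostly suggest that the shape of the surface matters little. Liu and Zhou \cite{LZ} found families of graphs whose inscribability is stable under small perturbations of the sphere. Gonska and Padrol \cite{GP} and Chen and Padrol \cite{CP} constructed families of polytopes inscribable in every smooth strictly convex body. Ivanov constructed a convex body, close to the ball, in which every polyhedral graph is inscribable (see \cite[Section 4]{PZ}). If one asks instead for polyhedra whose edges are tangent to the surface, the shape plays no role at all: by Schramm's theorem \cite{Schramm}, every graph of a polyhedron occurs on every smooth strictly convex surface.

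\medskip
We show that the answer to Steiner's problem in fact remembers the whole surface. By an \textbf{ovaloid} we mean a closed convex $C^\infty$ surface in $\mathbb R^3$ with positive Gaussian curvature. Let $\mathcal G(S)$ be the set of $S$-inscribable graphs, and $\mathcal T(S)$ the set of triangulations among them. Two ovaloids are \textbf{projectively equivalent} if a projective transformation maps one onto the other.

\begin{theorem}\label{Main0}
Let $S,S'$ be ovaloids, and suppose that $S$ is not an ellipsoid. If $\mathcal T(S)\subset\mathcal T(S')$, then $S$ and $S'$ are projectively equivalent.
\end{theorem}

The exception is necessary, since $\mathcal T(\mathbb S^2)\subset\mathcal T(S')$ for every $S'$ (Remark \ref{Rem}). From Theorem \ref{Main0} we shall deduce the following.

\begin{theorem}\label{Main1}
Two ovaloids satisfy $\mathcal G(S)=\mathcal G(S')$ if and only if they are projectively equivalent. Moreover, there is no ovaloid in which every triangulation is inscribable.
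\end{theorem}

Thus Rivin's list of graphs is correct for ellipsoids and for no other ovaloid, and Ivanov's body has no counterpart among ovaloids. The theorems also mark the limit of the stability studied in \cite{LZ}. Each inscribable triangulation survives all sufficiently small perturbations of the surface. But if $S$ is not an ellipsoid, then every perturbation which changes its projective class destroys at least one of them. By polarity, both theorems hold for circumscribed polyhedra as well.

\medskip
Here is the idea of the proof. The planes of two adjacent faces of an inscribed polyhedron cut $S$ in two curves, which cross at the two ends of the common edge. We measure the two crossing angles with the second fundamental form. On the sphere they are equal; in dual form, this is the observation behind Steinitz's examples. In general their difference is governed by the Fubini--Pick cubic form of $S$.

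The main step is to record these angles in a graph. We replace each vertex by a cluster of vertices, called a protractor, whose combinatorics forces the angles around it to take nearly prescribed values on \emph{any} ovaloid. We apply this to finer and finer lattices on $S$, and inscribe the resulting graphs in $S'$. As in the work of Rodin and Sullivan \cite{RS} on circle packings, the induced discrete maps converge to a holomorphic map. This map preserves the cubic form, and it follows that it is projective.

\bigskip
The paper is arranged as follows. Section \ref{Pn} contains the projective differential geometry that we need. Section \ref{Wt} develops the basic properties of the angles on an ovaloid. In Section \ref{Pf} we prove the main theorems, assuming the existence of protractors. These are constructed in Section \ref{Pr}.

\medskip
{\bf Notational Conventions.} The constants in $O(\cdot)$ and $\asymp$ depend only on the ovaloids under consideration. In particular, they never depend on a number of vertices. For a function $w$ on pairs we write $w(A,B)=\sum_{u\in A,\,v\in B}w(u,v)$.

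\section{Preliminaries}\label{Pn}

Let $S$ be an ovaloid with outer unit normal $\nu$. We give $S$ the conformal structure of its second fundamental form, and we measure angles in $T_uS$ and $T_u^*S$ with this form. Since the curvature is positive,
\begin{equation}\label{depth}
H_u(v):=\nu(u)\cdot(u-v)\asymp|u-v|^2\qquad(u,v\in S).
\end{equation}
The \emph{tangent chart} at $p\in S$ is the orthogonal projection of a neighbourhood of $p$ to $T_pS$. Here $T_pS$, with the second fundamental form, is identified with $\mathbb C$ by an orientation preserving isometry.

Suppose that in some affine coordinates a piece of $S$ is the graph of a convex function $\varphi$. Then $g=D^2\varphi$ is a positive multiple of the second fundamental form. Let $F$ be the trace-free part of $D^3\varphi$ with respect to $g$. For a $g$-orthonormal basis $e_1,e_2$ this means
\[
4F(e_1,e_1,e_1)=D^3\varphi(e_1,e_1,e_1)-3D^3\varphi(e_1,e_2,e_2).
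\]

\begin{definition}
The \emph{projective line element} of $S$ is the function on $TS$ given by $f_S(y)=F(y,y,y)/g(y,y)$ and $f_S(0)=0$.
\end{definition}

This classical invariant of Fubini does not depend on the affine coordinates; see \cite{NS}, or the proof of Lemma \ref{Asym}. The next lemma is also classical in nature. It combines Wilczynski's equations with Hopf's argument on quadratic differentials.

\begin{lemma}\label{Bonnet}
A conformal diffeomorphism $\Psi:S\to S'$ of ovaloids with $\Psi^*f_{S'}=f_S$ is the restriction of a projective transformation. In particular, if $f_S\equiv0$, then $S$ is an ellipsoid.
\end{lemma}

\begin{proof}
Let $z$ be a local holomorphic coordinate on $S$. Lift the point $(x,\varphi(x))$ to $Z=\lambda\,(1,x,\varphi(x))\in\mathbb R^4$, where $\lambda>0$. Since $g(x_z,x_z)=0$, we have
\[
Z_{zz}=aZ_z+\beta Z_{\bar z}+pZ .
\]
Differentiating $g(x_z,x_z)=0$ gives $\beta=-F(x_z,x_z,x_z)/(2g(x_z,x_{\bar z}))$. Hence $f_S=-2\,\mathrm{Re}(\beta\,dz^3)/|dz|^2$, and $f_S$ determines $\beta$.

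The vectors $Z,Z_z,Z_{\bar z},Z_{z\bar z}$ are independent, and their determinant is purely imaginary. Choose $\lambda$ so that it has modulus $1$. Its logarithmic $z$-derivative is $2a$, so $a=0$. Comparing the coefficients of $Z_{\bar z}$ in $(Z_{zz})_{\bar z\bar z}=(Z_{\bar z\bar z})_{zz}$, we get
\[
2p_{\bar z}=(|\beta|^2)_z+\beta\,(\bar\beta)_z-\beta_{\bar z\bar z}.
\]

Use $\Psi$ to regard $z$ as a coordinate on $S'$ too, and define $Z',\beta',p'$ in the same way. Then $\beta'=\beta$, so $p-p'$ is holomorphic. Under a change of coordinate $z\mapsto\zeta$, both lifts are multiplied by $|d\zeta/dz|$. It follows that $(p-p')\,dz^2$ is a globally defined holomorphic quadratic differential on a sphere. Hence $p=p'$.

The two frames now satisfy the same first order linear system. So $Z'=MZ$ with a constant $M\in GL_4(\mathbb R)$, which proves the first assertion. For the second, take $S'=\mathbb S^2$ and let $\Psi$ be a uniformizing map.
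\end{proof}

\section{Weights of inscribed polyhedra}\label{Wt}

Let $X$ be a finite subset of an ovaloid $S$, with $|X|\geq2$.

\begin{definition}
For distinct $u,v\in X$, consider the linear functionals on $\mathbb R^3$ which attain their maximum over $X$ at both $u$ and $v$. Their restrictions to $T_uS$ form a convex cone $C_X(u,v)\subset T_u^*S$, which we also view as an arc of directions. The \emph{weight} $w_X(u,v)$ is the angle of this cone divided by $\pi$. We put $w_X(u,u)=0$.
\end{definition}

Let $P_u(v)$ be the tangential component of $v-u$ divided by $H_u(v)$. This is a stereographic projection from $u$, as in \cite{GP}. The functional $\alpha+\kappa\nu(u)$, with $\alpha\in T_u^*S$, takes the value $H_u(y)\,(\alpha(P_u(y))-\kappa)$ on $y-u$. Therefore
\begin{equation}\label{cone}
C_X(u,v)=\{\alpha:\ \alpha(P_u(v))\geq\alpha(P_u(y))\text{ for all }y\in X\setminus\{u\}\}.
\end{equation}
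So the numbers $\pi w_X(u,v)$ are the exterior angles of the polygon $\conv P_u(X\setminus\{u\})$. This gives the following facts.
\begin{itemize}
\item $w_X(u,X)=2$, and $w_X\leq1$ if $|X|\geq3$.
\item $w_X(u,v)>0$ exactly when $uv$ is an edge of $\conv X$.
\item The weights depend continuously on the points.
\item The weights are \emph{monotone}: if $u,v\in Y\subset X$, then $w_Y(u,v)\geq w_X(u,v)$.
\end{itemize}

For subsets $Y$ of $\mathbb S^2\cong\mathbb C\cup\{\infty\}$ we write $w^0_Y$ and speak of \emph{round} weights. They are symmetric, and they are the weights in Theorem \ref{Rivin}. In the coordinate of $\mathbb C$ one may take $P_u(v)=2(v-u)/|v-u|^2$ and $P_u(\infty)=0$ in \eqref{cone}. If $\infty\in Y$, the faces not containing $\infty$ form the Delaunay subdivision of $Y\setminus\{\infty\}$. For an edge $uv$ between two triangles with opposite angles $\gamma,\gamma'$ we then have
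\begin{equation}\label{round}
\pi w_Y^0(u,v)=\pi-\gamma-\gamma',
\end{equation}
where an angle at $\infty$ counts as $0$.

On a general ovaloid the symmetry fails, and the failure is measured by $f_S$.

\begin{lemma}\label{Asym}
We have $w_X(v,u)\leq(1+O(|u-v|))\,w_X(u,v)$. If $u,v$ are close, and $y$ is the vector from $u$ to $v$ in the tangent chart at $u$, then
\[
w_X(v,u)-w_X(u,v)=\frac{2}{3\pi}\,f_S(y)\int_{C_X(u,v)}\cos2t\,dt+O(|y|^2),
\]
where the angle $t$ is measured from the direction of $y$.
\end{lemma}

\begin{proof}
The functionals which vanish on $v-u$ restrict isomorphically to $T_uS$ and to $T_vS$. This gives an isomorphism $L:T_u^*S\to T_v^*S$ which maps $C_X(u,v)$ onto $C_X(v,u)$. If $|u-v|$ is bounded below, $L$ distorts angles by a bounded factor, by compactness.

For close points, choose graph coordinates with $u=(-\ell,0)$, $v=(\ell,0)$, $D\varphi(0)=0$ and $g(0)=I$. Put $p=\varphi_{111}(0)$ and $q=\varphi_{122}(0)$. The functional $(a,-\kappa)$ restricts to $\alpha=a-\kappa D\varphi(u)$ and to $\alpha'=a-\kappa D\varphi(v)$. It vanishes on the chord if $2\ell a_1=\kappa(\varphi(v)-\varphi(u))$. Taylor's formula then gives
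\[
\alpha_1=\kappa\ell\Big(1-\frac{p\ell}3+O(\ell^2)\Big),\qquad
\alpha_1'=-\kappa\ell\Big(1+\frac{p\ell}3+O(\ell^2)\Big),
\]
and $\alpha_2'-\alpha_2=O(\kappa\ell^3)$. Also $g(\pm\ell,0)=I\pm\ell B+O(\ell^2)$, where $B$ is symmetric with diagonal $p,q$. In orthonormal bases, up to $O(\ell^2)$, the map $L$ is therefore
\[
\Big(I-\frac{\ell B}2\Big)\diag\Big(-1-\frac{2p\ell}3,\,1\Big)\Big(I-\frac{\ell B}2\Big)
=\diag\Big(-1+\frac{p\ell}3,\,1-q\ell\Big).
\]
To the same order, this is proportional to $\diag(-\lambda,1)$ with $\lambda=1-\ell(p-3q)/3=1-\frac23f_S(y)$. So $L$ stretches the circle of directions by the factor
\[
\frac{\lambda}{\lambda^2\cos^2t+\sin^2t}+O(\ell^2)=1+\frac23f_S(y)\cos2t+O(\ell^2).
\]
Integration over $C_X(u,v)$ proves both assertions.
\end{proof}

The next lemma replaces condition $(W3)$.

\begin{lemma}\label{Cut}
If $\emptyset\neq B\subset X$ and $v\in X\setminus B$, then
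\[
w_X(B,X\setminus B)\geq\frac{2}{1+O(\diam(B\cup\{v\}))}.
\]
\end{lemma}

\begin{proof}
Put $Y=B\cup\{v\}$. By monotonicity,
\[
w_X(B,X\setminus B)=2|B|-w_X(B,B)\geq2|B|-w_Y(B,B)=w_Y(B,v).
\]
Now use Lemma \ref{Asym} and $w_Y(v,B)=2$.
\end{proof}

For $A\subset X$, let $\mu_X(A)$ be the area of the set of unit vectors $\xi$ such that the maximum of $y\mapsto\xi\cdot y$ over $X$ is attained in $A$. This is a measure on $X$ of total mass $4\pi$.

\begin{lemma}\label{Area}
For each $u\in X$ we have $\sum_v w_X(u,v)|u-v|^2=O(\mu_X(u))$.
\end{lemma}

\begin{proof}
By \eqref{depth}, $|P_u(v)|=O(1/|u-v|)$. So there is a constant $c_0>0$ with the following property. If $\alpha\in C_X(u,v)$ and $|\alpha|\leq c_0|u-v|$, then $\alpha(P_u(y))\leq1$ for all $y\in X\setminus\{u\}$, that is, $\nu(u)+\alpha$ is maximal at $u$. These $\alpha$ fill sectors with disjoint interiors and areas $\asymp w_X(u,v)|u-v|^2$. Since the sectors are uniformly bounded, radial projection to the unit sphere changes their areas by a bounded factor.
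\end{proof}

Small configurations have nearly round weights, however degenerate they are. In the next lemma and later, a point $N\in S$ is called \emph{far} from a set if its distance from the set is at least $\frac14\diam S$.

\begin{lemma}\label{Compare}
Let $Y\subset S$ be a finite set of small diameter $\delta$, and let $N$ be far from $Y$. Read $Y$ in the tangent chart at one of its points, and read $N$ as $\infty$. Then
\[
w_{Y\cup\{N\}}(u,v)=w^0_{Y\cup\{\infty\}}(u,v)+O(\delta)\qquad(u\in Y,\ v\in Y\cup\{N\}).
\]
\end{lemma}

\begin{proof}
In the graph coordinates of the chart, \eqref{cone} remains true if $P_u(v)$ is the horizontal part of $v-u$ divided by the vertical height of $v$ above the tangent plane at $u$. For $v=u+y$ with $|y|=O(\delta)$, this height is $|y|^2/2+E(y)$, where $E=O(\delta|y|^2)$ and $DE=O(\delta|y|)$. Hence, as a function of $\zeta=2y/|y|^2$, the map $P_u$ equals $(1+O(\delta))\zeta$ and has derivative $I+O(\delta)$.

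Here $\zeta$ ranges over the exterior of a disk. Any two points of this region are joined in it by a path at most $\pi/2$ times as long as their distance. So the direction of each difference $P_u(v)-P_u(v')$ is within $O(\delta)$ of its round counterpart. This also holds for $v'=N$, because $P_u(N)=O(1)$ and $1/|\zeta|=O(\delta)$. Thus each of the half-circles whose intersection is \eqref{cone} moves by $O(\delta)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{Cycle}
Let $\Gamma$ be a cycle in the skeleton of the polyhedron $\conv X$, and $I$ the set of vertices strictly on one side of $\Gamma$. If $\mu_X(I)<\pi$, then $\diam(I\cup\Gamma)=O(\diam\Gamma)$.
\end{lemma}

\begin{proof}
Fix a vertex $p$ of $\Gamma$. The vertices of a polyhedron in an open half-space induce a connected graph. So the vertices at which $H_p$ exceeds its maximum over $\Gamma$ all lie on one side of $\Gamma$. By \eqref{depth}, the other vertices are within some distance $\rho=O(\diam\Gamma)$ of $p$.

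Suppose that $y\in I$ and $|y-p|>2\rho$. Then all of $X\setminus I$ is within $\rho$ of $p$. So every unit vector making an angle less than $\pi/3$ with $y-p$ attains its maximum in $I$. This gives $\mu_X(I)\geq\pi$, a contradiction.
\end{proof}

In the situation of this lemma, deleting $I$ from $X$ preserves all faces on the other side of $\Gamma$. Hence it preserves the mass of each vertex on that side, and both weights of each edge at such a vertex. It also preserves the total mass of any set containing $I\cup\Gamma$.

\begin{remark}\label{Rem}
Take a triangulation inscribed in $\mathbb S^2$, put one vertex at $\infty$ and shrink the others. By Lemma \ref{Compare} all its edges persist on $S$, so $\mathcal T(\mathbb S^2)\subset\mathcal T(S)$.

Steinitz's obstruction also persists in a weaker form. If $I\subset X$ is an independent set of the skeleton and $|X|=n$, then Lemmas \ref{Asym} and \ref{Area} and the Cauchy--Schwarz inequality give $2|I|=w_X(I,X\setminus I)\leq2|X\setminus I|+O(\sqrt n)$. Thus $|I|\leq n/2+O(\sqrt n)$.
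\end{remark}

\section{Proof of the main theorems}\label{Pf}

The following proposition says that weights can be stored in a graph.

\begin{proposition}\label{Store}
Let $X\subset S$ span a simplicial polyhedron, and let $\eta>0$. Let $U\subset X$ be a set of vertices of degree six such that $w_X(u,v)\geq1/5$ for all edges $uv$ with $u\in U$. Then there is $G\in\mathcal T(S)$, whose vertex set is partitioned into clusters $A_u$ $(u\in X)$, with the following properties.
\begin{itemize}
\item[$(a)$] For $u\in U$, the cluster $A_u$ consists of a cycle of length $18$, called its rim, and the vertices on one side of this cycle. The other clusters are single vertices.
\item[$(b)$] Two clusters $A_u,A_v$ are adjacent only if $uv$ is an edge of $\conv X$. For each face of $\conv X$, some face of $G$ has a vertex in each of the three corresponding clusters.
\item[$(c)$] Let $G$ be inscribed in an ovaloid $S'$, with vertex set $X'$ and $\mu=\mu_{X'}$. Then for every edge $uv$ of $\conv X$ with $u\in U$,
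\begin{gather}
\diam A_u+\dist(A_u,A_v)=O\big(\sqrt{\mu(A_u)}\,\big),\label{size}\\
w_{X'}(A_u,A_v)=w_X(u,v)+O\big(\eta+\diam A_u+\mu(A_u)\big).\label{stored}
\end{gather}
The constants depend only on $S'$.
\end{itemize}
\end{proposition}

We defer the proof to Section \ref{Pr}. From now on, assume that $\mathcal T(S)\subset\mathcal T(S')$.

Let $\Lambda\subset\mathbb C$ be the triangular lattice generated by a triangle with angles $50^\circ,60^\circ,70^\circ$. For an edge vector $e$, let $\gamma(e)$ be the angle opposite to it. Let $\psi$ be a conformal map of $\mathbb C$ onto $S$ minus a point. For a sequence $h\to0$, put
\[
X=\psi\big(h\Lambda\cap\{|z|\leq\rho_h+1\}\big),\qquad U=\psi\big(h\Lambda\cap\{|z|\leq\rho_h\}\big),
\]
where $\rho_h\to\infty$ sufficiently slowly. We label the points of $X$ by lattice points.

After rescaling by $1/h$ in a tangent chart, $X$ converges locally to a similar copy of $\Lambda$, and small plane sections of $S$ converge to circles. The lattice triangles are acute, so they form the Delaunay subdivision of $\Lambda$. Therefore the faces at each $z\in U$ are the six lattice triangles. Moreover $C_X(z,z+he)$ tends to the arc of length $\pi-2\gamma(e)\geq2\pi/9$ centred at the direction of $e$. By Lemma \ref{Asym}, locally uniformly in $z$,
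\begin{equation}\label{source}
w_X(z+he,z)-w_X(z,z+he)=\frac{2\sin2\gamma(e)}{3\pi}\,h\,f_S(D\psi(z)e)+o(h).
\end{equation}
An arbitrarily small perturbation makes all of $\conv X$ simplicial without affecting these statements.

Apply Proposition \ref{Store} with $\eta=h^2$, and inscribe the resulting triangulation in $S'$. Let $X''\subset X'$ be obtained by deleting the vertices inside the rims. This changes neither the masses of the clusters nor the weights between distinct clusters.

For each $z\in U$, choose a vertex $\Phi_h(z)$ on the rim of $A_z$. Extend $\Phi_h$ affinely over the lattice triangles, as a map into $\mathbb R^3$. By \eqref{size} and $\sum\mu(A_z)\leq4\pi$,
\begin{equation}\label{energy}
\int|D\Phi_h|^2=O(1).
\end{equation}

In what follows we work in an arbitrary fixed bounded region of $\mathbb C$, on which the constants may also depend. Let $B_k(z)$ be the set of lattice points within $k$ steps of $z$, and put
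\[
s(z)=\eta+\max_{z'\in B_4(z)}\sqrt{\mu(A_{z'})}.
\]
Then $\sum s(z)^2=O(1)$, and hence $\sum s(z)=O(1/h)$.

\begin{lemma}\label{Local}
There is $\delta>0$ such that the following holds whenever $s=s(z)\leq\delta$. Choose any rim vertex of $A_{z'}$ for each $z'\in B_2(z)$, and read these points in the tangent chart at $\Phi_h(z)$. Then the lattice triangles of $B_2(z)$ become nondegenerate triangles with disjoint interiors. If two of them share an edge of type $e$, the sum of the two opposite angles is $2\gamma(e)+O(s)+o(1)$, where $o(1)$ refers to $h\to0$.
\end{lemma}

\begin{proof}
Let $Y$ be the union of the rims over $B_4(z)$. It has boundedly many points, and $\diam Y=O(s)$ by \eqref{size}. Take $N\notin X''$ far from $Y$. By Lemma \ref{Area}, $w_{X''\cup\{N\}}(y,N)=O(s^2)$ for $y\in Y$. So adding $N$ to $X''$ lowers the weights at $y$ by $O(s^2)$. Passing on to $Y\cup\{N\}$ can only raise them.

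If $y$ lies on a rim over $B_3(z)$, all its neighbours in $X''$ belong to $Y$. Since the weights at $y$ always add up to $2$, they change only by $O(s^2)$. By Lemma \ref{Compare}, they agree with the round weights of $Y\cup\{\infty\}$ up to $O(s)$. In particular, by \eqref{stored}, the total round weight leaving such a rim $R$ is $2+O(s)$.

Now delete all vertices of $R$ but one. The weights between points outside $R$ can only increase. So the weight from each such point to $R$ can only decrease. The sum of the latter weights changes from $2+O(s)$ to exactly $2$. Hence all these changes are $O(s)$.

Do this in turn for every rim over $B_3(z)$, keeping the chosen vertices. We obtain a subset of $\mathbb C\cup\{\infty\}$ in which a lattice edge $z'z''$ of $B_3(z)$ has round weight $w_X(z',z'')+O(s)$. For small $\delta$ these weights are positive. At a point of $B_2(z)$, all other edges have total weight $O(s)$.

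Consider a lattice triangle of $B_2(z)$. Its nine lattice neighbours form a cycle, so they lie on one side of it. The vertices on the other side send out total weight $O(s)$, so by Lemma \ref{Cut} there are none. Thus the triangle is a Delaunay face. Finally, \eqref{round} gives
\begin{equation}\label{anglesum}
\gamma+\gamma'=\pi-\pi w_X(z',z'')+O(s)
\end{equation}
for the two angles opposite to an edge $z'z''$, and the right side is $2\gamma(e)+O(s)+o(1)$.
\end{proof}

The next proof uses a maximum principle for circumradii in summed form. For circle packings, a related subharmonicity of radii appears in \cite{BFP}.

\begin{lemma}\label{Limit}
After passing to a subsequence, and possibly replacing $S'$ by its mirror image, there is a holomorphic map $\Phi:\mathbb C\cup\{\infty\}\to S'$, possibly constant, such that $\Phi_h\to\Phi$ and $D\Phi_h\to D\Phi$ in measure on bounded sets.
\end{lemma}

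\begin{proof}
Call a lattice triangle $\Delta$ good if $s\leq\delta$ at its three vertices. All but $O(1)$ triangles are good. Read the image of a good triangle in the tangent chart at one of its vertices. Let $r_\Delta$ be its circumradius and $\gamma(\Delta,e)$ its angle opposite to the edge $e$.

By Lemma \ref{Local}, after decreasing $\delta$, the largest angle lies between $60^\circ$ and $150^\circ$. Hence $r_\Delta\asymp h|D\Phi_h|$ on $\Delta$. The tangent charts at neighbouring vertices differ by a motion up to $O(s)$ in the derivative. So a change of chart alters the angles and $\log r_\Delta$ by $O(s)$, and it does not alter the orientation of the image. Adjacent good triangles have the same orientation. We may therefore assume that all but $O(1)$ triangles are positively oriented.

Put $T_\Delta=r_\Delta/(r_\Delta+h)\in(0,1)$. Since the angles of a triangle add up to $\pi$,
\[
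\sum_{\Delta\text{ good}}T_\Delta\sum_{e\subset\Delta}\big(\gamma(\Delta,e)-\gamma(e)\big)=0 .
\]
Group the terms by edges. Only $O(1/h)$ edges fail to lie between two good triangles $\Delta,\Delta'$ of our region. Using Lemma \ref{Local} for the others, we get
\begin{equation}\label{sum}
\sum_e\,(T_\Delta-T_{\Delta'})\big(\gamma(\Delta,e)-\gamma(\Delta',e)\big)=o(h^{-2}).
\end{equation}
We may evaluate each term in a single chart, at a total cost of $O(1/h)$. Then
\[
r_\Delta\sin\gamma(\Delta,e)=r_{\Delta'}\sin\gamma(\Delta',e),
\]
and the two angles add up to at most $150^\circ$. So every term of \eqref{sum} is nonpositive.

Fix $M>1$. If $M^{-1}\leq r_\Delta/h\leq M$ and the two angles differ by at least $M^{-1}$, the term is bounded away from $0$. Hence there are only $o(h^{-2})$ such terms. By \eqref{energy}, the triangles with $r_\Delta/h>M$ cover an area $O(M^{-2})$. Also $s\to0$ in measure. Thus, outside a set of small area, $D\Phi_h$ is bounded and is either small or close to an orientation preserving similarity.

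Let $J$ be the orthogonal projection to $TS'$ followed by the complex structure, extended to a bounded smooth matrix function on $\mathbb R^3$. We have shown that
\begin{equation}\label{CR}
\partial_2\Phi_h-J(\Phi_h)\,\partial_1\Phi_h\to0
\end{equation}
in measure. The normal component of $D\Phi_h$ also tends to $0$ in measure. By \eqref{energy}, both convergences hold in $L^{3/2}_{loc}$.

A subsequence of $\Phi_h$ converges weakly in $W^{1,2}_{loc}$ and strongly in $L^2_{loc}$ to a map $\Phi:\mathbb C\to S'$ of finite energy, and $\partial_2\Phi=J(\Phi)\partial_1\Phi$. If we identify $S'$ conformally with $\mathbb S^2$, this implies $\Delta\Phi=-2\,\partial_1\Phi\times\partial_2\Phi$. By Wente's theorem \cite{Wente}, $W^{1,2}$ solutions of this equation are smooth. So $\Phi$ is holomorphic. Its energy is finite, so it extends to $\infty$.

Finally, take a small disk in $\mathbb C$, and a compactly supported smooth $\zeta:\mathbb R^3\to\mathbb C$ which is a holomorphic coordinate on $S'$ near the image of the disk under $\Phi$. On the disk, both $\zeta\circ\Phi_h-\zeta\circ\Phi$ and, by \eqref{CR}, its $\bar\partial$-derivative tend to $0$ in $L^{3/2}$. By the Calder\'on--Zygmund inequality, its full derivative tends to $0$ in $L^{3/2}_{loc}$. Hence $D\Phi_h\to D\Phi$ in measure.
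\end{proof}

By Lemma \ref{Limit} and $\sum s^2=O(1)$, there are $\epsilon_h\to0$ such that all but $o(h^{-2})$ lattice points $z$ of our region satisfy
\[
s\leq h^{3/4},\qquad|\Phi_h-\Phi(z)|+|D\Phi_h-D\Phi(z)|\leq\epsilon_h
\]
on the vertices and triangles of $B_3(z)$. We call these points \emph{regular}.

\begin{lemma}\label{Tiny}
We have $\diam A_z=o(h)$, uniformly over regular points and their neighbours.
\end{lemma}

\begin{proof}
By Lemma \ref{Cycle}, it is enough to show that $|y-\Phi_h(z)|=o(h)$ for each rim vertex $y$ of $A_z$. We may assume that $z\to z_0$. Apply Lemma \ref{Local} twice: once to the vertices chosen by $\Phi_h$, and once with $\Phi_h(z)$ replaced by $y$. In both cases the central point lies inside the hexagon formed by its six neighbours. If $D\Phi(z_0)=0$, this hexagon has diameter $o(h)$ and we are done.

Otherwise, rescale by $1/h$. The first configuration tends to a similar copy of the lattice. The triangles outside the hexagon are common to both configurations. So $y$ and $\Phi_h(z)$ see each side of the hexagon under the same angle, up to $o(1)$. Any limit of $y$ therefore lies on the circumcircles of all six triangles around the centre. These circles have only the centre in common.
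\end{proof}

\begin{lemma}\label{Cubic}
We have $\Phi^*f_{S'}=\psi^*f_S$ on $\mathbb C$, and $\deg\Phi\leq1$.
\end{lemma}

\begin{proof}
Given $z_0\in\mathbb C$, take regular points $z\to z_0$. Let $e$ be an edge vector, and let $R,R'$ be the rims at $z$ and $z+he$. By Lemma \ref{Tiny}, the error in \eqref{stored} is $o(h)$ in both directions. So the left side of \eqref{source} equals, up to $o(h)$,
\[
\sum_{y\in R,\,y'\in R'}\big(w_{X''}(y',y)-w_{X''}(y,y')\big).
\]
For each of these boundedly many pairs, $y'-y=hD\Phi(z_0)e+o(h)$. By Lemma \ref{Asym}, the sum is
\begin{equation}\label{target}
\frac{2h}{3\pi}\,f_{S'}(D\Phi(z_0)e)\sum_{y,y'}\int_{C_{X''}(y,y')}\cos2t\,dt+o(h).
\end{equation}

Suppose that $D\Phi(z_0)\neq0$. We claim that the last sum tends to $\sin2\gamma(e)$. Work in the tangent chart at $\Phi_h(z)$. Pass to a subsequence along which the directions between all pairs of points of $R$ converge, and fix a generic covector $\alpha$.

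In \eqref{cone} only the neighbours $x$ of $y$ matter. They lie on $R$ or on one of the six adjacent rims, and we may take $P_y(x)=(2+o(1))(x-y)/|x-y|^2$. The vectors $P_y(x)$ with $x\in R$ are much longer than the others. So $\alpha$ belongs to a cone $C_{X''}(y,x)$ with $x\notin R$ for exactly one $y\in R$, namely the one at which $\alpha$ is largest. For this $y$, the point $x$ lies on $R'$ exactly when $\alpha$ belongs to the arc of $e$ in the limiting lattice.

Thus the sum of the indicator functions of the arcs $C_{X''}(y,y')$ converges almost everywhere to that of the arc $|t|\leq\pi/2-\gamma(e)$. This proves the claim.

Comparing \eqref{source} with \eqref{target}, we get $f_S(D\psi(z_0)e)=f_{S'}(D\Phi(z_0)e)$. This also holds if $D\Phi(z_0)=0$, because then \eqref{target} is $o(h)$. The difference of the two sides has the form $\mathrm{Re}(be^3)/|e|^2$ with $b\in\mathbb C$. It vanishes on two edge vectors which make an angle of $50^\circ$, and their cubes are independent over $\mathbb R$. Hence $b=0$.

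By Proposition \ref{Store}$(b)$, each lattice triangle gives a face of $\conv X'$, and these faces are distinct. By Lemma \ref{Tiny}, at regular points the face has the same area as the image triangle under $\Phi_h$, up to $o(h^2)$. The surface area of $\conv X'$ is at most that of $S'$. Letting $h\to0$ and then exhausting $\mathbb C$, we obtain $\deg\Phi\cdot\area S'\leq\area S'$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Main0}}]
Since $S$ is not an ellipsoid, $f_S\not\equiv0$ by Lemma \ref{Bonnet}. By Lemma \ref{Cubic}, $\Phi$ is not constant, so it has degree one. Therefore $\Phi\circ\psi^{-1}$ extends to a conformal diffeomorphism $S\to S'$ which pulls $f_{S'}$ back to $f_S$. By Lemma \ref{Bonnet}, it is projective.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Main1}}]
If a projective transformation maps $S$ onto $S'$, the plane which it sends to infinity misses $\conv S$. So it preserves inscribed convex polyhedra and their graphs, and $\mathcal G(S)=\mathcal G(S')$. Conversely, suppose that $\mathcal G(S)=\mathcal G(S')$. Either both surfaces are ellipsoids, or Theorem \ref{Main0} applies in one of the two directions.

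An ovaloid in which every triangulation is inscribable would be projectively equivalent to every ovaloid other than an ellipsoid. But among these, a real analytic one cannot be equivalent to one which contains an open piece of a sphere.
\end{proof}

\section{Wedges and protractors}\label{Pr}

In this section we prove Proposition \ref{Store}. All our polyhedra are built by one operation.

Call a finite set $K\subset\mathbb C$ \emph{generic} if $K\cup\{\infty\}$ spans a simplicial polyhedron. The \emph{normal arc} of a corner of $\conv K$ is its arc of outer normal directions. Let $d$ be a vertex of a simplicial polyhedron $\conv X$ inscribed in an ovaloid, and take a local coordinate centred at $d$ and conformal at $d$. To \emph{insert} $K$ at $d$ means to replace $d$ by $\epsilon K$, for small $\epsilon>0$. After a slight rotation of $K$, we always assume that no outer normal to a side of $\conv K$ is an endpoint of an arc $C_X(d,x)$.

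\begin{lemma}\label{Insert}
Insert a generic set $K$ at $d$. The new polyhedron is simplicial. It has all Delaunay triangles of $K$ as faces, and also all old faces, with $d$ replaced by suitable corners of $K$. A point $y\in K$ is adjacent to $x\in X\setminus\{d\}$ if and only if $x$ was adjacent to $d$ and $y$ is a corner whose normal arc meets $C_X(d,x)$.
\end{lemma}

\begin{proof}
For small $\epsilon$, each of the following triangles is a face.
\begin{itemize}
\item[$(1)$] An old face not containing $d$.
\item[$(2)$] A Delaunay triangle of $K$. Its plane tends to the tangent plane at $d$, and the rescaled section tends to its circumcircle.
\item[$(3)$] A side of $\conv K$ together with $x$, if the outer normal of the side lies in $C_X(d,x)$. The plane tends to a supporting plane meeting $X$ only in $d$ and $x$.
\item[$(4)$] A triangle $yxx'$, if $dxx'$ is an old face and the common endpoint of $C_X(d,x)$ and $C_X(d,x')$ lies in the normal arc of $y$.
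\end{itemize}
In $(3)$ and $(4)$, the other points of $\epsilon K$ are strictly on the correct side to first order in $\epsilon$. These triangles form a closed surface, so there are no other faces.
\end{proof}

The basic part of a protractor is the following graph. It uses vertices of degree three in the spirit of Steinitz's examples and of Dillencourt's toughness theorem \cite{Dill}. Each level of it stores one binary digit, and halves the error made at the previous level.

\begin{definition}
A \emph{wedge} in a planar graph is a set of vertices with two \emph{terminals} and a \emph{value}, defined recursively. A wedge of depth $0$ is a triangle $\{b_1,b_2,c\}$, with terminals $b_1,b_2$ and value $1$. Let $K$ be a wedge with terminals $b_1,b_2$ and value $t$, and let $\sigma\in\{0,1\}$. A set
\[
K^+=K\cup\{a_1,a_2,c,\ n_1,n_2,\ m_1,m_2,\ b_1^+,b_2^+\}
\]
with nine new vertices is a wedge of the next depth, with terminals $b_1^+,b_2^+$ and value $t^+=(t+\sigma)/2$, if:
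\begin{itemize}
\item[$(i)$] $a_1a_2c$ is a cycle, and the vertices on one side of it, its inside, are those of $K\cup\{n_1,n_2,m_1,m_2\}$;
\item[$(ii)$] the neighbours of $m_i$ are $a_i,c,n_i$;
\item[$(iii)$] the neighbours of $b_i^+$ in $K^+$ are $a_i,c$;
\item[$(iv)$] all neighbours of $b_1$ outside $K$ belong to $\{a_1,a_2\}$, and if $\sigma=0$ the same is true of $b_2$.
\end{itemize}
\end{definition}

Let $A$ be a subset of the vertex set $V$ of a graph. Consider numbers $w(u,v)\in[0,1]$, for $u\in A$ and $v\in V$, which vanish unless $uv$ is an edge. We call them \emph{$E$-admissible} if
\begin{equation}\label{adm}
w(u,V)=2,\qquad|w(u,u')-w(u',u)|\leq E,\qquad w(B,V\setminus B)\geq2-E
\end{equation}
for all $u,u'\in A$ and all nonempty $B\subsetneq A$.

\begin{lemma}\label{Ineq}
Let $w$ be $E$-admissible, and let $K\subsetneq A$ be a wedge of value $t$. Put $x_i=w(b_i,V\setminus K)$. Then
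\[
x_1+x_2\geq2-t-O(E),\qquad x_i\geq1-t-O(E),
\]
with absolute constants. Suppose instead that $K$ is truncated, by deleting the inside of the cycle $a_1a_2c$ which lies $k$ levels down. Then the same inequalities hold with an additional error $O(2^{-k})$.
\end{lemma}

\begin{proof}
Put $x_0=w(K\setminus\{b_1,b_2\},V\setminus K)$, and define $\theta(K)$ by
\[
x_1+x_2-x_0=2-2t-\theta(K).
\]
Apply \eqref{adm} to $B=K$ and to $B=K\setminus\{b_2\}$. Since $b_2$ has two neighbours in $K$, we get
\[
x_1+x_2+x_0\geq2-E,\qquad x_1-x_2+x_0\geq-3E.
\]
Adding each of these to the previous identity, and using the symmetry between the terminals, gives
\begin{equation}\label{half}
x_1+x_2\geq2-t-\tfrac12\theta(K)-O(E),\qquad x_i\geq1-t-\tfrac12\theta(K)-O(E).
\end{equation}
So it suffices to bound $\theta(K)$ from above. At depth $0$ we have $x_1+x_2-x_0=2-2w(b_1,b_2)+O(E)$, and hence $\theta(K)\leq O(E)$.

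Now consider $K^+$, and count the total weight $6$ at $a_1,a_2,c$. Up to $O(E)$, it contains the following disjoint contributions.
\begin{itemize}
\item The edges to $b_1,b_2$ carry at least $2-t-\sigma-\frac12\theta(K)$, by $(iv)$ and \eqref{half}.
\item The edges to $m_1,m_2$ carry at least $2$, by $(ii)$ and $w(m_i,n_i)\leq1$.
\item The edges to $b_1^+,b_2^+$ carry $4-x_1^+-x_2^+$, by $(iii)$.
\item The edges leaving $K^+$ carry $x_0^+$, by $(i)$.
\end{itemize}
Hence $\theta(K^+)\leq\frac12\theta(K)+O(E)$. By induction, $\theta\leq O(E)$ at every depth. In the truncated case, start the induction from the trivial bound $\theta\leq2+x_0\leq8$.
\end{proof}

The next lemma shows that these inequalities are sharp.

\begin{lemma}\label{Real}
Let $t\in(0,1]$ be a dyadic rational, and let $q_1,q_2>0$ satisfy $q_1+q_2<t$. Then there is a generic set $K\subset\mathbb C$ which is a wedge of value $t$ in the graph of $K\cup\{\infty\}$, such that the exterior angles of $\conv K$ at $b_1,b_2,c$ are as close as we wish to
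\[
\pi(1-q_1),\qquad\pi(1-q_2),\qquad\pi(q_1+q_2).
\]
If $t<1$, then $\conv K$ is the pentagon $b_1a_1a_2b_2c$.
\end{lemma}

\begin{proof}
For $t=1$, take a triangle. Every other dyadic value has the form $t^+=(t+\sigma)/2$ with $t$ of smaller denominator, so we can use induction. Given $q_1+q_2<t^+$, choose $p$ with $q_1+q_2<p<t^+$. Let $\epsilon>0$ be small and put $r=(1+p)/2-\epsilon$.

Take the octahedron whose pairs of opposite vertices are $\{d,c\}$, $\{a_1,n_2\}$, $\{a_2,n_1\}$, with the following weights:
\[
\begin{array}{c|ccccccc}
\text{edge}&da_i&dn_i&n_1n_2&a_in_i&a_ic&cn_i&a_1a_2\\ \hline
\text{weight}&1-p&p&1-p&r&r&1-r&2\epsilon
\end{array}
\]
Conditions $(W1)$ and $(W2)$ hold. Condition $(W3)$ then says that each face has total weight less than $2$. The totals are $1+p$, $1+r$ and $2-2p+2\epsilon$. So by Theorem \ref{Rivin} there is an ideal octahedron with these weights.

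Gluing onto a face an ideal tetrahedron with dihedral angles $\pi\lambda_1,\pi\lambda_2,\pi\lambda_3$, where $\sum\lambda_j=1$, lowers the weights of the three sides by $\lambda_1,\lambda_2,\lambda_3$. The result is convex if these weights stay positive. For $i=1,2$, glue a tetrahedron with apex $m_i$ onto $a_icn_i$, lowering $a_ic$, $a_in_i$, $cn_i$ by $2\epsilon$, $r-\epsilon$, $1-r-\epsilon$. Then glue one onto $a_1a_2c$, lowering $a_2c$, $a_1c$, $a_1a_2$ by
\[
\lambda_1=\tfrac12(1-\epsilon+q_1-q_2),\qquad\lambda_2=\tfrac12(1-\epsilon+q_2-q_1),\qquad\epsilon .
\]
The weight left on $a_ic$ is $q_i+\frac12(p-q_1-q_2-5\epsilon)$, which exceeds $q_i$.

Send the last apex to $\infty$. We get a Delaunay triangulation of a plane triangle $a_1a_2c$ whose angle at $a_i$ is $\pi\lambda_i>\pi q_i$. Prolong the side $a_1a_2$ beyond $a_i$ to the point $b_i^+$ which sees $a_ic$ under the angle $\pi q_i$. Then move $b_1^+,b_2^+$ slightly to the side of $c$, so that $b_1^+a_1a_2b_2^+c$ is a strictly convex pentagon. By \eqref{round}, adding the two triangles $a_icb_i^+$ leaves all weights positive. So we again have a Delaunay triangulation, and its exterior angles are as required.

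It remains to insert a wedge $K$ of value $t$ at $d$ so that $(iv)$ holds. At $d$, the arcs of $a_1$ and $a_2$ are adjacent. Their union $\Omega$ has length $\pi(2-2p)$, and $2p<t+\sigma$. Let $q_1',q_2'$ denote the parameters of $K$.

If $\sigma=0$, choose $2p<q_1'+q_2'<t$. Rotate $K$ so that the open normal arc of its corner $c$ contains the closure of the complement of $\Omega$. If $\sigma=1$, choose $q_1'>2p-1$. Rotate $K$ so that the normal arc of $b_1$ lies in the interior of $\Omega$. In both cases Lemma \ref{Insert} gives $(iv)$.
\end{proof}

We can now assemble the protractor. Suppose that six directions divide the circle into arcs of lengths $\pi\omega_1,\dots,\pi\omega_6$, with $1/5\leq\omega_i<1$, and let $\eta>0$ be small. On the unit circle, take the six points in these directions, which we call \emph{marked}, and the twelve points at angular distance $\pi\eta$ from them. These $18$ points form the rim. Each side of the rim subtends a central angle $\pi\tau$, where $\tau=\eta$ or $\tau=\omega_i-2\eta$.

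Add the centre of the circle and the midpoint $d$ of each side $yy'$. The Delaunay cells are then cyclic kites, each formed by the centre, a rim vertex and two midpoints. The edges $dy$ and $dy'$ have weight $1-\tau/2$. Push the midpoints slightly inwards, into generic position. Then $dyy'$ is a face. So at $d$ the arcs of $y$ and $y'$ are adjacent, and their lengths are close to $\pi(1-\tau/2)$.

For each side, choose a dyadic $t\in(\tau,\tau+\eta)$. Take a wedge of value $t$ from Lemma \ref{Real} with $q_1=q_2>\tau/2$. Insert it at $d$, rotated so that the normal arcs of its terminals lie in the interiors of the arcs of $y$ and $y'$ respectively. Then $y$ is the only outside neighbour of one terminal, and $y'$ is the only outside neighbour of the other. The resulting generic set is called a \emph{protractor}. Its convex hull is bounded by the rim.

\begin{lemma}\label{Prot}
Let $A$ be a protractor inserted in a polyhedron, and let $w$ be $E$-admissible on $A$. Let $Y_i$ be the pair of unmarked rim vertices in the $i$-th arc. If $w(A,V\setminus A)\geq2-E$, then
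\[
w(Y_i,V\setminus A)=\omega_i+O(\eta+E),\qquad w(y,V\setminus A)=O(\eta+E)\quad\text{for marked }y.
\]
If the wedges are truncated $k$ levels down, there is an additional error $O(2^{-k})$.
\end{lemma}

\begin{proof}
We use Lemma \ref{Ineq} and ignore errors of the stated size. A marked vertex sends weight at least $1$ to each of its two wedges, so nothing is left for $V\setminus A$. The pair $Y_i$ has total weight $4$. It sends at least $2-\omega_i$ to the wedge between its two vertices, and at least $1$ to each of the two adjacent wedges. So at most $\omega_i$ is left.

These upper bounds add up to $2$. Only rim vertices have neighbours outside $A$, and the total weight leaving $A$ is at least $2$. Hence all the bounds are attained.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{Store}}]
We may assume that $\eta$ is smaller than a fixed absolute constant. At each $u\in U$ in turn, insert a very small protractor for the six arcs $C_X(u,v_i)$, so that $\omega_i=w_X(u,v_i)$. Let $G$ be the resulting graph. Properties $(a)$ and $(b)$ follow from Lemma \ref{Insert}.

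The normal arcs of the vertices of $Y_i$ lie in the interior of $C_X(u,v_i)$. Earlier insertions only subdivide this arc and move its endpoints by an arbitrarily small amount. So all neighbours of $Y_i$ outside $A_u$ belong to $A_{v_i}$.

Now let $G$ be inscribed in $S'$, and write $A=A_u$ and $\mu=\mu_{X'}(A)$.

\smallskip
\emph{Proof of \eqref{size}.} If it fails, there is a sequence of examples on $S'$ in which the ratio of the left side to $\sqrt\mu$ tends to infinity. In particular $\mu\to0$.

Fix a large absolute constant $k$, and truncate those wedges of $A$ which are deeper than $k$. This leaves a cluster $A^0$ with boundedly many vertices and incident edges, and with the same mass $\mu$. Pass to a subsequence along which their combinatorial structure is constant, and all weights at vertices of $A^0$ converge to limits $w$. By Lemma \ref{Area}, an edge with a positive limit weight has length $O(\sqrt\mu)$, where the constant may now depend on the sequence. By Lemma \ref{Asym}, $w$ is symmetric on $A^0$.

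Let $B\subset A^0$ be connected by edges of positive limit weight. Then $\diam B\to0$. By Lemma \ref{Cut}, some edge leaving $B$ has positive limit weight, so its other end $v$ approaches $B$. Applying Lemma \ref{Cut} again with this $v$, we get $w(B,V\setminus B)\geq2$. The same follows for any nonempty $B\subset A^0$, by passing to a component. So $w$ is $0$-admissible, and Lemma \ref{Prot} applies with error $O(\eta+2^{-k})$.

For small $\eta$ and large $k$, we conclude that $w(A^0,V\setminus A^0)<4$ and $w(Y_i,A_{v_i})>0$. Each component of $A^0$ sends weight at least $2$ out of $A^0$, so there is only one component. Therefore $\diam A^0$ and $\dist(A,A_{v_i})$ are $O(\sqrt\mu)$. By Lemma \ref{Cycle}, the deleted vertices are also within $O(\sqrt\mu)$ of $A^0$. This contradicts the choice of the sequence.

\smallskip
\emph{Proof of \eqref{stored}.} We may assume that $D=\diam A$ is small. By Lemmas \ref{Asym} and \ref{Cut}, the weights $w_{X'}$ are $O(D)$-admissible on $A$. By Lemma \ref{Prot}, it remains to show that
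\[
w_{X'}(A,X'\setminus A)\geq2-O(D+\mu).
\]
Let $R$ be the rim of $A$, and let $Z$ be obtained from $X'$ by deleting $A\setminus R$. The left side equals $2|R|-w_Z(R,R)$. Take $N\notin Z$ far from $R$. By Lemma \ref{Area}, adding $N$ to $Z$ lowers $w_Z(R,R)$ by $O(\mu)$. Hence, by monotonicity,
\[
2|R|-w_Z(R,R)\geq2|R|-w_{R\cup\{N\}}(R,R)-O(\mu)=w_{R\cup\{N\}}(R,N)-O(\mu).
\]
By Lemma \ref{Compare}, $w_{R\cup\{N\}}(R,N)=2+O(D)$. This completes the proof.
\end{proof}

\end{document}
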